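# Velocity–curvature law for a dark soliton in a curved Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with error bounds, the motion of a dark soliton along a closed condensate channel of arbitrary smooth shape. The model is the two-dimensional Gross–Pitaevskii equation with Neumann walls, and the width may be anything below the snake-instability threshold. For a curve of size $R\gg1$ we prove that the velocity obeys $V^2=V_0^2+\gamma(\kappa^2-\kappa_0^2)+O(R^{-3})$ for any fixed number of laps, where $\kappa$ is the local curvature. The coefficient $\gamma$ is obtained explicitly. On a ring the soliton circulates forever, so the recently reported velocity decay and universal stopping angle do not occur. On an ellipse, fast solitons experience the root-mean-square curvature, while slow ones are trapped at the ends of the major axis. Bends accelerate the soliton in a narrow channel, but for moving solitons the effect changes sign before the instability threshold is reached.

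## 1. Introduction

Dark solitons are among the basic nonlinear excitations of a repulsive Bose–Einstein condensate (BEC) [1]. In a slowly varying trap they behave as particles of negative mass [2,3]. Justifying this picture from the Gross–Pitaevskii equation (GPE) is delicate, because a soliton that changes speed emits sound. Holmer and Malik recently did so for grey solitons on a line, in a field coupled to the momentum density [4].

Geometry is another way of acting on a condensate [5]. Tight confinement to a curve produces a geometric potential [6], whose effect on the ground state of an elliptical waveguide was studied by Salasnich [7]. On a strictly one-dimensional circle, uniformly rotating dark solitons are known exactly [8].

The motion of a dark soliton along a general closed curve was taken up by Attie and Henn [9]. From numerical solutions of a reduced model they reported that the velocity on a circle decays according to a fitted Gompertz function. They found that the soliton stops after about $1.602$ rad, whatever its initial speed. For ellipses they fitted an effective curvature, which they could not relate to the geometry and which fails at large eccentricity.

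Their model consists of the contour equations of Mironov and Smirnov [10]. Those equations describe a dark stripe in a planar condensate: the curve is the trough of the stripe, and the velocity is *normal* to it. In Ref. [9] the normal coordinate is identified with the co-moving arc length. The question of how a soliton moves *along* a fixed curve therefore has to be taken back to the GPE.

The closest treatment of that question known to us concerns another equation. Gorria et al. [11] used a collective coordinate and simulations to show that a bend in a Neumann strip is a barrier for a sine-Gordon kink, taken to be uniform across the strip. For the GPE, straight Neumann strips have been used to construct solitonic vortices and travelling waves [12,13].

Here we solve the problem for the GPE in a curved Neumann channel. We obtain a law of motion with no fitted parameter, valid for every smooth closed curve, and we prove it for black as well as grey solitons. The deformation of the soliton across the channel is kept, since it contributes at the order of the effect and can reverse its sign. The proof belongs to the modulated-energy method [4,14]. Curvature displaces a fast soliton by only $O(1/R)$ healing lengths per lap, so the centre has to be located more accurately than that.

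Section 2 sets up the model and states the law. Section 3 treats the ring and evaluates the coefficient. Section 4 treats varying curvature and the ellipse, and Section 5 concludes. The proofs are in the appendices.

## 2. Model: a dark soliton in a curved channel

Take a smooth simple closed plane curve and dilate it by a factor $R=1/\varepsilon$. Its length $L$ is proportional to $R$, and its curvature as a function of arc length satisfies $\kappa^{(j)}(s)=O(\varepsilon^{1+j})$. The condensate fills the channel of width $w$ centred on the curve. In units where the mean density and the sound speed are one,

$$
i\Psi_t+\tfrac12\nabla^2\Psi+(1-|\Psi|^2)\Psi=0,\qquad \partial_n\Psi=0\ \text{ on the walls}. \tag{1}
$$

This is the starting equation of Ref. [9], with walls that preserve its uniform background. We consider solutions in $C_tH^2\cap C^1_tL^2$, which are global by the Brezis–Gallouet argument [15].

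Appendix A gives area-preserving coordinates $(s,z)$, with $|z|<w/2$. We write $\langle f,g\rangle=\operatorname{Re}\int\bar fg$ and

$$
N=\int|\Psi|^2,\qquad P=\int\operatorname{Im}(\bar\Psi\Psi_s).
$$

Without curvature, the soliton on a loop $|x|\le L/2$ is

$$
U_v=e^{iqx}u,\qquad u=\tau+iv,\qquad \tau=A\tanh Ax,\qquad \rho:=\tau'=A^2\operatorname{sech}^2Ax. \tag{2}
$$

The background density $n$ and the backflow $q$ are fixed by $N=wL$ and by periodicity:

$$
n=A^2+v^2=1+\frac{2A}{L},\qquad qL=(2l+1)\pi-2\arctan\frac vA ,
$$

where $l$ is a fixed integer. The soliton has velocity $c(v)=v+q$ and momentum $p(v)=w(qL-2Av)$. With $A_0=\sqrt{1-v^2}$,

$$
A=A_0+O(\varepsilon),\qquad c'=1+O(\varepsilon),\qquad p'=-4wA_0+O(\varepsilon). \tag{3}
$$

Exponential tails are cut off smoothly in $L/4<|x|<L/3$. This produces errors $O(e^{-L/C})$, which we do not display.

The linearized operator on the line is

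$$
\mathcal L\zeta=-\tfrac12\zeta''+iv\zeta'-\rho\zeta+2u\operatorname{Re}(\bar u\zeta).
$$

We assume that the width is below the Kuznetsov–Turitsyn threshold [16] for the snake instability:

$$
w<w_c(v)=\frac{\pi}{k_c},\qquad k_c^2=2\sqrt{1-v^2+v^4}-1-v^2. \tag{4}
$$

In particular, $w<\pi$ is admissible at every speed.

Under (4), and with $A=A_0$, the Neumann problem

$$
(\mathcal L-\tfrac12\partial_z^2)\phi_v=z\rho' \tag{5}
$$

on the infinite straight strip has a unique localized solution odd in $z$ (Appendix B). It describes the deformation of the soliton in a bend. Define

$$
\Phi_{v,X}=U_v+\kappa(X)\phi_v,\qquad
\sigma(v)=\frac{w^3A_0^3}{18}-\langle z\rho',\phi_v\rangle,\qquad
\gamma(v)=\frac{\sigma-v\sigma'}{2wA_0}. \tag{6}
$$

Deviations from $\Phi_{v,X}$ are measured in the energy norm

$$
\|f\|^2=\int\Big(|\nabla f|^2+(\operatorname{Re}\bar U_vf)^2+\rho|f|^2\Big)dx\,dz .
$$

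**Theorem 1.** *Fix the shape of the curve, $w$, $l$, numbers $M,T>0$, and a compact interval in $(-1,1)$ on which (4) holds. There is a constant $C$ such that the following holds for all sufficiently small $\varepsilon$. Let $v_0$ belong to the interval, and let $\Psi$ solve (1) with*

$$
N=wL,\qquad P=p(v_0),\qquad \|\Psi(X_0+\cdot)-\Phi_{v_0,X_0}\|\le M\varepsilon^2\qquad\text{at }t=0 .
$$

*Set $\kappa_0=\kappa(X_0)$, $V_0=c(v_0)+\kappa_0^2\sigma'(v_0)/p'(v_0)$ and $\omega=|v_0|+\varepsilon$. Then there are $C^1$ functions $X,Y,v,\vartheta$ on $0\le t\le T/(\varepsilon\omega)$ with these properties.*

*(i) The soliton persists:*

$$
\|e^{-i\vartheta}\Psi(X+\cdot)-\Phi_{v,X}\|\le C\varepsilon^2,\qquad |Y-X|\le C\varepsilon^{3/2}.
$$

*(ii) Its speed is determined by the local curvature:*

$$
\Big|\dot Y^2-V_0^2-\gamma(v_0)\big[\kappa(Y)^2-\kappa_0^2\big]\Big|\le C\varepsilon^3. \tag{7}
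$$

*(iii) Its position satisfies $|X-X_{\rm N}|\le C(\varepsilon^{3/2}+\varepsilon^2/\omega^2)$, where*

$$
\ddot X_{\rm N}=\gamma(v_0)\,\kappa(X_{\rm N})\,\kappa'(X_{\rm N}),\qquad X_{\rm N}(0)=X_0,\quad \dot X_{\rm N}(0)=V_0. \tag{8}
$$

*(iv) If the curve is a circle, then (i) and $|\dot Y-V_0|\le C\varepsilon^3$ hold for all $t\ge0$.*

The proof is in Appendices C and D. Here $X$ is the centre of the dip, and $Y$ is a guiding centre from which the jitter caused by sound has been removed. The time interval covers any fixed number of laps. For slow solitons, $v_0=O(\varepsilon)$, its length is of order $R^2$.

The conditions on $N$ and $P$ fix the unit of density and the label $v_0$. Any state with $N=wL$ within $O(\varepsilon^2)$ of some $\Phi_{v,X_0}$ has $P=p(v)+O(\varepsilon^2)$, and so satisfies the hypotheses with $v_0=v+O(\varepsilon^2)$.

The theorem also holds for a strip around a closed curve on a smooth oriented surface dilated by $R$, with the Laplace–Beltrami operator in (1). In that case $\kappa$ is the geodesic curvature and $s$ is the swept area divided by $w$. In this coordinate the Gaussian curvature drops out of the law (Appendix A).

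## 3. Constant curvature: persistent motion in a ring

On a circle of radius $R$, part (iv) gives the angular displacement

$$
\theta(t)=\frac{V_0t}{R}+O\big(R^{-5/2}+R^{-4}t\big)\qquad\text{for all }t\ge0. \tag{9}
$$

For fixed $v_0\neq0$ and large $R$ the angle grows without bound. The Gompertz fit of Ref. [9] predicts the loss of a finite fraction of the speed in a time of order $R$. In the GPE (1) the speed never changes by more than $O(R^{-3})$.

What a constant curvature does is shift the soliton energy at fixed momentum by $\kappa^2\sigma(v)$, as shown in (D.4). This shift can be evaluated at every admissible width.

**Proposition 2.** *Let $A=\sqrt{1-v^2}$, $k_j=j\pi/w$, and*

$$
\Delta(\lambda,k)=(\lambda+k^2)(\lambda+k^2+4A^2)+4v^2k^2 .
$$

*Under (4),*

$$
\sigma(v)=\frac4w\sum_{j=1,3,5,\dots}\frac1{k_j^4}\int\left[1-\frac{(\lambda+4A^2)(\lambda+k_j^2+4v^2)}{\Delta(\lambda,k_j)}\right]d\nu(\lambda), \tag{10}
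$$

*where*

$$
\int f\,d\nu=\frac{\pi^2A^3}{8}f(-A^2)+\frac\pi4\int_0^\infty\frac{\ell^4f(\ell^2)\,d\ell}{(A^2+\ell^2)\sinh^2(\pi\ell/2A)} . \tag{11}
$$

Appendix B proves this formula and three consequences.

(a) In a narrow channel the soliton is faster where the curve bends more:

$$
\gamma=\frac{w^2}{36}(1+2v^2)-\frac{2w^4}{225}(1-v^2)(1+4v^2)+O(w^6). \tag{12}
$$

A profile taken uniform across the channel, as in Ref. [11], would give only the first term.

(b) For a black soliton the coefficient is positive at every $w<\pi$:

$$
\gamma(0)=\int\frac1{4r^2}\left[1-\frac{\tanh(rw/2)}{rw/2}\right]d\nu(\lambda),\qquad r=\sqrt{\lambda+4}. \tag{13}
$$

(c) For each $v\ne0$, $\gamma$ tends to $-\infty$ like $-(w_c-w)^{-2}$ as $w\uparrow w_c(v)$. In a sufficiently wide channel, bends therefore slow the soliton down. By (12) and continuity, there is an intermediate width at which the curvature force vanishes to leading order.

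## 4. Varying curvature: circulation and trapping on an ellipse

By (7), the speed gained or lost on entering a bend is restored on leaving it. The curvature profile need not be monotonic.

Consider first a fixed $v_0\ne0$ on any closed curve. Part (iii) gives the lap time

$$
t_{\rm lap}=\oint\frac{ds}{\sqrt{V_0^2+\gamma(\kappa^2-\kappa_0^2)}}+O(\varepsilon^{3/2}).
$$

Expanding the square root, we find that the mean speed $\bar V=L/t_{\rm lap}$ satisfies

$$
\bar V^2=V_0^2+\gamma(\kappa_{\rm eff}^2-\kappa_0^2)+O(\varepsilon^{5/2}),\qquad \kappa_{\rm eff}^2=\frac1L\oint\kappa^2ds. \tag{14}
$$

The effective curvature is thus the root-mean-square curvature. It does not depend on the speed, the width or the launch point.

Now take an ellipse $(R\cos\theta,\,R\sqrt{1-e^2}\sin\theta)$ of any fixed eccentricity $0<e<1$. Then

$$
ds=R\sqrt{1-e^2\cos^2\theta}\,d\theta,\qquad \kappa=\frac{\sqrt{1-e^2}}{R(1-e^2\cos^2\theta)^{3/2}} .
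$$

In terms of the complete elliptic integrals $\mathsf K,\mathsf E$ of modulus $e$,

$$
\kappa_{\rm eff}^2=\frac{2(2-e^2)-(1-e^2)\,\mathsf K/\mathsf E}{3R^2(1-e^2)}. \tag{15}
$$

Consider next a slow soliton, $V_0=O(1/R)$, in a channel with $w<\pi$. Since $\gamma(0)>0$, Eq. (8) describes motion in the double well $-\gamma(0)\kappa^2/2$, whose minima are the ends of the major axis. The extreme curvatures are $\kappa_{\max}=1/[R(1-e^2)]$ and $\kappa_{\min}=\sqrt{1-e^2}/R$. For a launch from $\theta=0$, the escape speed is therefore

$$
V_{\rm esc}=\frac{\sqrt{\gamma(0)\,[1-(1-e^2)^3]}}{R(1-e^2)}. \tag{16}
$$

Above this speed the trajectory circulates. Below it, the trajectory oscillates between the points where $\kappa^2=\kappa_{\max}^2-V_0^2/\gamma(0)$. These are turning points, and their position depends on the initial speed.

Near $\theta=0$ we have $\kappa^2=\kappa_{\max}^2-3e^2s^2/[R^4(1-e^2)^4]+\dots$, so small oscillations have frequency

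$$
\Omega=\frac{\sqrt{3\gamma(0)}\;e}{R^2(1-e^2)^2}. \tag{17}
$$

If $|V_0|/V_{\rm esc}$ is fixed in $(0,1)$, the oscillation has amplitude of order $R$ and period of order $R^2$. By part (iii), the GPE soliton follows it to within $O(1)$ healing lengths for any fixed number of periods.

## 5. Conclusions

We have proved that a dark soliton in a large curved channel moves conservatively, in a potential proportional to the squared curvature. On a ring it never stops. On an ellipse of any eccentricity it circulates or oscillates, with the effective curvature, escape speed and frequency given by (15)–(17). The width of the channel controls both the size and the sign of the force.

The theorem concerns Neumann walls and initial states close to the deformed soliton (6). Its constants are not uniform as $w\to w_c$ or $|v|\to1$. Except on the ring, it does not cover arbitrarily many laps, over which emitted sound may accumulate. Harmonic or Dirichlet confinement adds the geometric potential [6] and would require a different coefficient.

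## Appendix A. Area-preserving coordinates

Let $y$ be the signed distance to the curve and $h=1-\kappa y$, so that the area element is $h\,ds\,dy$. Put

$$
z=y+\tfrac12\kappa(w^2/4-y^2).
$$

The walls are at $z=\pm w/2$, the area element is $ds\,dz$, and $h^2=1-2\kappa z+\kappa^2w^2/4$. The squared gradient is

$$
h^{-2}|\Psi_s+z_s\Psi_z|^2+h^2|\Psi_z|^2,\qquad z_s=\tfrac12\kappa'(w^2/4-y^2).
$$

From now on $\nabla=(\partial_s,\partial_z)$. The conserved energy is

$$
E=E_0+\tfrac12\int\nabla\bar\Psi\cdot(G-1)\nabla\Psi,\qquad E_0=\tfrac12\int\big[|\nabla\Psi|^2+(1-|\Psi|^2)^2\big],
$$

where the real symmetric matrix $G$ satisfies

$$
G=1+2\kappa z\begin{pmatrix}1&0\\0&-1\end{pmatrix}+O(\varepsilon^2),\qquad
\frac1w\int G^{ss}dz=1+\frac{\kappa^2w^2}{12}+O(\varepsilon^3). \tag{A.1}
$$

Each $s$-derivative of the remainders gains a factor $\varepsilon$. Equation (1), including its boundary condition, reads $2\langle i\Psi_t,f\rangle=dE(\Psi)[f]$ for all $f\in H^1$. Taking $f=\Psi_s$ gives

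$$
\dot P=-\tfrac12\int\nabla\bar\Psi\cdot(\partial_sG)\nabla\Psi. \tag{A.2}
$$

The proof uses nothing about the geometry except (A.1). On a dilated surface, Fermi coordinates give the metric $h^2ds^2+dy^2$, where $h=1-\kappa y+O(\varepsilon^2)$ is a smooth function of $(\varepsilon s,\varepsilon y)$. Let $\bar h$ be the mean of $h$ over $y$, and use the coordinates $\int\bar h\,ds$ and $z=-w/2+\int_{-w/2}^y(h/\bar h)\,dy'$. They preserve area, and $G^{ss}=\bar h^2/h^2$ has $z$-mean $\bar h\,\overline{h^{-1}}=1+\kappa^2w^2/12+O(\varepsilon^3)$. So (A.1) holds again.

## Appendix B. The linearized operator and the coefficient $\sigma$

Let

$$
B=\partial_x+2\tau,\qquad \mathcal S=-\partial_x^2-2\rho .
$$

From $\tau^2+\rho=A^2$ and $\rho'=-2\tau\rho$ we get $BB^*=\mathcal S+4A^2$ and $B^*\rho=-2\rho'$. For $\zeta=a+ib\in H^1(\mathbb R)$ set $g=Ba+2vb$. Then

$$
\langle\zeta,\mathcal L\zeta\rangle=\tfrac12\|g\|_2^2+\tfrac12\langle b,\mathcal Sb\rangle, \tag{B.1}
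$$

because the two integrands differ by the derivative of $\tau a^2+vab$. Factorizations of this kind are familiar from the stability theory of dark solitons [17].

**Positivity.** In the variable $\tanh Ax$, the quotient $\int b'^2/\int\rho b^2$ is the Rayleigh quotient of Legendre's operator. Its eigenvalues are $0,2,6,\dots$, with eigenfunctions $1,\tau,\dots$. We claim that

$$
\int\rho a=\int\rho\tau b=\int\rho b=0\quad\Longrightarrow\quad\int\rho|\zeta|^2\le C\langle\zeta,\mathcal L\zeta\rangle. \tag{B.2}
$$

The last two conditions give $6\int\rho b^2\le\|b'\|_2^2$. Hence (B.1) controls $\|g\|_2^2$, $\|b'\|_2^2$ and $\int\rho b^2$, and therefore also $\sup b^2/(1+|x|)$. Next,

$$
a(x)=a(0)\frac{\rho(x)}{A^2}+\int_0^x\frac{\rho(x)}{\rho(x')}\,(g-2vb)(x')\,dx' .
$$

The kernel is at most $4e^{-2A|x-x'|}$, so the integral is bounded by $C(1+|x|)^{1/2}\langle\zeta,\mathcal L\zeta\rangle^{1/2}$. The condition $\int\rho a=0$ then bounds $a(0)$, which proves (B.2).

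**The lowest eigenvalue.** By (B.1), the equation $(\mathcal L+k^2/2)\zeta=f$ with $f$ real is

$$
B^*g+k^2a=2f,\qquad(\mathcal S+k^2)b+2vg=0. \tag{B.3}
$$

Let $k$ be the positive root of $\Delta(-A^2,k)=0$; for $A=A_0$ this is $k_c$. Then

$$
\zeta=[-6v\tau+i(k^2+3A^2)]\operatorname{sech}Ax,\qquad g=2vk^2\operatorname{sech}Ax
$$

solves (B.3) with $f=0$. The form (B.1) is nonnegative on the hyperplane $\int\rho b=0$, so $-k^2/2$ is the only negative point of the spectrum. This recovers the known eigenvalue [13,16].

Consequently, under (4), $\mathcal L-\frac12\partial_z^2$ is coercive in $H^1$ on functions with zero mean in $z$. Conjugation by $e^{\alpha\sqrt{1+x^2}}$ changes its form by $O(\alpha)\|\cdot\|_{H^1}^2$. For small $\alpha$, the Lax–Milgram lemma therefore solves (5) in an exponentially weighted $H^1$ space. Differentiating (5) gives the same bound for the $x$- and $v$-derivatives of $\phi_v$.

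**Proof of Proposition 2.** Take $A=A_0$, $k>k_c$ and $f=\rho'$ in (B.3). Applying $B$ to the first equation gives

$$
(\mathcal S+4A^2+k^2)g-2vk^2b=-(\mathcal S+4A^2)\rho .
$$

The system now contains only the Pöschl–Teller operator $\mathcal S$, whose spectrum is $\{-A^2\}\cup[0,\infty)$. On this set $\Delta(\lambda,k)\ge\Delta(-A^2,k)>0$. Thus

$$
g=-\frac{(\mathcal S+k^2)(\mathcal S+4A^2)}{\Delta(\mathcal S,k)}\rho,\qquad b=\frac{2v(\mathcal S+4A^2)}{\Delta(\mathcal S,k)}\rho,
$$

and

$$
\langle\rho',\zeta\rangle=-\tfrac12\langle\rho,g-2vb\rangle
=\tfrac12\Big\langle\rho,\frac{(\mathcal S+4A^2)(\mathcal S+k^2+4v^2)}{\Delta(\mathcal S,k)}\rho\Big\rangle. \tag{B.4}
$$

The squared coefficients of $z$ in the orthonormal Neumann basis are $8/(wk_j^4)$ for odd $j$ and zero for even $j$. They sum to $w^3/12$, and $\int\rho^2dx=4A^3/3$. Inserting (B.4) in (6) gives (10), with $\nu$ the spectral measure of $\mathcal S$ in the vector $\rho$.

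The normalized bound state and scattering states of $\mathcal S$ are

$$
\sqrt{A/2}\,\operatorname{sech}Ax,\qquad \frac{(\tau-i\ell)e^{i\ell x}}{\sqrt{2\pi(A^2+\ell^2)}}\quad(\ell\in\mathbb R).
$$

Formula (11) follows from $\int\rho\operatorname{sech}Ax\,dx=\pi A/2$ and

$$
\int\rho\,(\tau-i\ell)e^{i\ell x}dx=-\frac{i\ell}2\int\rho e^{i\ell x}dx=-\frac{i\pi\ell^2}{2\sinh(\pi\ell/2A)}.\qquad\square
$$

**Proof of (a).** For large $k$, (B.4) equals $2\|\rho'\|_2^2/k^2+O(k^{-4})$, smoothly in $v$, and $\|\rho'\|_2^2=16A^5/15$. Since $\sum_{j\,\rm odd}j^{-6}=\pi^6/960$,

$$
\sigma=\frac{w^3A^3}{18}-\frac{4w^5A^5}{225}+O(w^7).
$$

This gives (12).

**Proof of (b).** At $v=0$ the bracket in (10) is $k_j^2/(k_j^2+r^2)$. Use $\sum k_j^{-2}=w^2/8$ and $\sum(k_j^2+r^2)^{-1}=(w/4r)\tanh(rw/2)$, both over odd $j$.

**Proof of (c).** As $w\uparrow w_c$, only the bound-state term with $j=1$ is singular. It equals $-\Gamma/\Delta_1$, where

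$$
\Gamma=\frac{3\pi^2A^5(k_1^2-A^2+4v^2)}{2wk_1^4},\qquad \Delta_1=k_1^4+2(1+v^2)k_1^2-3A^4 .
$$

The function $\Delta_1$ has a simple zero at $w_c$. There $\Gamma>0$ for $v\neq0$, because $k_c^2-A^2=2\sqrt{1-v^2A^2}-2\ge-2v^2A^2$. The leading singularity of $\sigma-v\sigma'$ is $-\Gamma\,v\partial_v\Delta_1/\Delta_1^2$, and $v\partial_v\Delta_1=4v^2(k_1^2+3A^2)>0$.

## Appendix C. Coercivity on a long loop

We write $\lesssim$ for inequalities with constants independent of $\varepsilon$, and we drop the subscripts of $U_v$, $\phi_v$ and $\Phi_{v,X}$.

The $z$-mean of a function $f$ is bounded pointwise by $C(1+|x|)^{1/2}\|f\|$. The rest of $f$ is bounded in $H^1$ by Poincaré's inequality in $z$. With the Sobolev and Hardy inequalities, this gives

$$
\|f\|_2\lesssim\varepsilon^{-1}\|f\|,\qquad\|f\|_4^2\lesssim\varepsilon^{-3/2}\|f\|^2,\qquad\Big\|\frac f{1+|x|}\Big\|_2\lesssim\|f\|. \tag{C.1}
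$$

In integrals containing an exponentially localized factor, such as $\rho$ or $\phi$, no power of $\varepsilon$ is lost.

Put $\mu=n-1+q^2/2-cq$, so that $\mu$ and $\mu'$ are $O(\varepsilon)$. Substitution shows that $U$ is a critical point of $K=E_0-cP-\mu N$. Hence

$$
K(U+f)=K(U)+Q(f)+\mathcal N(f),\qquad\mathcal N(f)=\int\big[2\operatorname{Re}(\bar Uf)|f|^2+\tfrac12|f|^4\big],
$$

where, with $\zeta=e^{-iqx}f$,

$$
\begin{aligned}
Q(f)&=\int\big[\tfrac12|\nabla f|^2+(|U|^2-1-\mu)|f|^2+2(\operatorname{Re}\bar Uf)^2\big]-cP(f)\\
&=\int\big[\tfrac12|\nabla\zeta|^2-v\operatorname{Im}(\bar\zeta\zeta_x)-\rho|\zeta|^2+2(\operatorname{Re}\bar u\zeta)^2\big].
\end{aligned} \tag{C.2}
$$

A quadratic form and its symmetric bilinear form are denoted by the same letter. Let $e_1=e^{iqx}\rho$, $e_2=ie^{iqx}\rho\tau$ and $e_3=ie^{iqx}\rho$.

**Lemma 3.** *For small $\varepsilon$, we have $|Q(f,g)|\lesssim\|f\|\|g\|$ and*

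$$
Q(f)\ge C^{-1}\|f\|^2-C\sum_{j=1}^3\langle e_j,f\rangle^2 .
$$

*Proof.* Write $f=e^{i\varphi(x)}(a+ib)$, where $e^{i\varphi}$ is smooth, periodic and equal to $U/|U|$ for $|x|\ge1$. Then $\varphi'-q=O(\rho)$, and an integration by parts gives

$$
Q(f)=\int\big[\tfrac12|\nabla a|^2+\tfrac12|\nabla b|^2-2vab_x+2na^2\big]+O\Big(\int\rho|f|\big(|f|+|\nabla a|+|\nabla b|\big)\Big).
$$

The bracket is positive definite because $v^2<n$. With (C.1), this proves boundedness and

$$
Q(f)\ge C^{-1}\|f\|^2-C\int\rho|f|^2. \tag{C.3}
$$

If $f$ vanishes near $x=\pm L/2$, then $Q(f)$ is the form of $\mathcal L-\frac12\partial_z^2$ on the infinite strip. Apply (B.2) to the $z$-mean of $\zeta$, after subtracting a combination of three fixed smooth, compactly supported functions to enforce the constraints. On the rest of $\zeta$ the form is coercive, since the strict inequality (4) survives the change $A=A_0+O(\varepsilon)$. For such $f$ we obtain

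$$
Q(f)\ge C^{-1}\int\rho|f|^2-C\sum\langle e_j,f\rangle^2. \tag{C.4}
$$

For general $f$, let $\Theta$ equal $0$ for $|x|\le\sqrt L$ and $\pi/2$ for $|x|\ge L/4$, and be linear in $\ln|x|$ in between. Then

$$
Q(f)=Q(f\cos\Theta)+Q(f\sin\Theta)-\tfrac12\int\Theta'^2|f|^2 .
$$

The last term is $O(\|f\|^2/\ln^2L)$ by (C.1). The middle term is at least $-o(1)\|f\|^2$ by (C.3). So (C.4) holds for every $f$, up to an error $o(1)\|f\|^2$. Adding a small fixed multiple of (C.3) proves the lemma. $\square$

## Appendix D. Proof of Theorem 1

We work in the frame $x=s-X$. Unless an argument is shown, $\kappa$ and $\kappa'$ are evaluated at $X$.

### D.1. The deformed soliton

Define

$$
W_j(f,g)=\tfrac12\operatorname{Re}\int\nabla\bar f\cdot\big[\partial_s^j(G-1)\big](X+x,z)\,\nabla g,\qquad\mathcal K=K+W_0 .
$$

Then $|W_j(f,g)|\lesssim\varepsilon^{1+j}\|\nabla f\|_2\|\nabla g\|_2$. The leading term of $G-1$ is odd in $z$, so it does not contribute to $W_j(U)$. Therefore

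$$
|W_j(\Phi)|+|\partial_vW_j(\Phi)|\lesssim\varepsilon^{2+j}. \tag{D.1}
$$

We also have

$$
W_j(U,f)=-\kappa^{(j)}Q(\phi,f)+O(\varepsilon^{2+j}\|f\|),\qquad j=0,1. \tag{D.2}
$$

To see this, note that up to the stated error the left side is $\operatorname{Re}\int\kappa^{(j)}(X+x)\,z\,\bar U_xf_x$, with $U_x=e^{iqx}\rho+iqU$. In the term containing $iqU$, integrate by parts in $x$. It is negligible because $q=O(\varepsilon)$ and

$$
\big\|\partial_x[\kappa^{(j)}(X+x)U]\big\|_2\lesssim\varepsilon^{1+j},\qquad\Big\|\int zf\,dz\Big\|_2\lesssim\|f\| .
$$

The localized term gives $-\kappa^{(j)}\langle z\rho',f\rangle$, within the same error. Finally, $Q(\phi,f)=\langle z\rho',f\rangle+O(\varepsilon\|f\|)$, since the coefficients in the first line of (C.2) differ from those of (5) by $O(\varepsilon(1+|x|))$.

Let $D_0[f]=\frac12d\mathcal K(\Phi)[f]$. Its terms of order $\varepsilon$ are $\kappa Q(\phi,f)$ and $W_0(U,f)$, which cancel by (D.2). Hence

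$$
|D_0[f]|\lesssim\varepsilon^2\|f\|. \tag{D.3}
$$

Define the effective energy

$$
\mathcal H(v,X)=E_0(U)+Q(\kappa\phi)+\mathcal N(\kappa\phi)+W_0(\Phi).
$$

By (A.1), $W_0(U)=\kappa^2w^3A_0^3/18+O(\varepsilon^3)$. By (D.2), $Q(\kappa\phi)+2\kappa W_0(U,\phi)=-\kappa^2\langle z\rho',\phi\rangle+O(\varepsilon^3)$. The remaining terms are $O(\varepsilon^3)$. These expansions are smooth in $v$, and $X$ enters only through $\kappa$ and $G$. Thus

$$
\mathcal H=E_0(U)+\kappa^2\sigma(v)+\mathcal R,\qquad|\mathcal R|+|\partial_v\mathcal R|\lesssim\varepsilon^3,\qquad|\partial_X\mathcal R|\lesssim\varepsilon^4. \tag{D.4}
$$

Since $U$ is critical for $K$ and $N(U)$ does not depend on $v$, we have $\partial_vE_0(U)=cp'$. Therefore

$$
V:=\frac{\partial_v\mathcal H}{p'}=c+\frac{\kappa^2\sigma'}{p'}+O(\varepsilon^3),\qquad\partial_X\mathcal H=W_1(\Phi)+2\kappa'D_0[\phi]. \tag{D.5}
$$

### D.2. Decomposition of the solution

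Define $v(t)$ by $P(\Psi(t))=p(v)$, and write

$$
\psi=e^{-i\vartheta}\Psi(X+\cdot)=U+\eta,\qquad\eta=\kappa\phi+\xi,\qquad\langle e_1,\xi\rangle=\langle e_2,\xi\rangle=0 .
$$

The Jacobian of the two constraints with respect to $(X,\vartheta)$ is triangular up to small terms, with diagonal entries $\int\rho^2$ and $-\int\rho\tau^2$. The implicit function theorem gives $C^1$ functions $X$ and $\vartheta$, with $X(0)=X_0+O(\varepsilon^2)$ and $\|\xi(0)\|\lesssim\varepsilon^2$. Set

$$
\delta=\varepsilon^2+\|\xi\| .
$$

We work on the maximal subinterval of $[0,T/(\varepsilon\omega)]$ starting at $0$ on which $\delta\le\varepsilon^{7/4}$. We will show that $\delta\lesssim\varepsilon^2$ there, so that by continuity it is the whole interval.

Let $D[f]=\frac12d\mathcal K(\psi)[f]$. Using (C.1), (D.3) and $\varepsilon^{-3/2}\delta\le\varepsilon^{1/4}$, we get

$$
\|\eta\|_{H^1}\lesssim\delta/\varepsilon,\qquad|D[f]|\lesssim\delta\|f\|,\qquad D[\phi]=D_0[\phi]+Q(\phi,\xi)+O(\varepsilon\delta). \tag{D.6}
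$$

By (D.1) and (D.2), the momentum balance (A.2) becomes

$$
-p'\dot v=W_1(\psi)=W_1(\Phi)-2\kappa'Q(\phi,\xi)+O(\varepsilon^3\delta)=O(\varepsilon^3). \tag{D.7}
$$

It follows that $|v-v_0|\lesssim\varepsilon^2/\omega\le\varepsilon$ and $|c|\lesssim\omega$.

With $\alpha_1=\dot X-c$ and $\alpha_2=\dot\vartheta+\mu$, the GPE reads

$$
\langle i\psi_t,f\rangle=D[f]+\alpha_1\langle i\psi_x,f\rangle+\alpha_2\langle\psi,f\rangle. \tag{D.8}
$$

Take $f=ie_1$ and $f=ie_2$. The left sides are $O(|\dot v|)$ by the constraints, and the matrix multiplying $(\alpha_1,\alpha_2)$ is the Jacobian above. Hence

$$
|\alpha_1|+|\alpha_2|\lesssim\delta. \tag{D.9}
$$

Next let $J=\langle i\psi,\phi\rangle=\langle i\xi,\phi\rangle$, so that $|J|\lesssim\delta$. Take $f=\phi$ in (D.8). Since $\phi$ is odd in $z$, $U$ drops out of the last two pairings, which are then $O(\varepsilon)$. Thus

$$
\dot J=D_0[\phi]+Q(\phi,\xi)+O(\varepsilon\delta). \tag{D.10}
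$$

### D.3. The guiding centre

The bound (D.9) on $\dot X$ is as large as the curvature effect itself. We now construct $Y$ such that

$$
|Y-X|\lesssim\varepsilon^{-1/2}\delta,\qquad\dot Y=V+O(\delta^2/\varepsilon). \tag{D.11}
$$

The functions $\partial_vU$ and $\partial_v^2U$ are bounded, and $\|\partial_x\partial_vU\|_2\lesssim1$. Let $\beta$ be $\operatorname{Im}(\partial_vU/U)$ times a cutoff equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. Then $\beta$ and its first derivatives are bounded. The difference $Z=\partial_vU-i\beta U$ satisfies $|Z|\lesssim\varepsilon+e^{-|x|/C}$, and it is a real multiple of $U$ for $|x|\ge2$. In particular,

$$
|\langle Z,\xi\rangle|\lesssim\delta,\qquad|\langle iZ,\xi\rangle|+|\langle\beta U,\xi\rangle|\lesssim\varepsilon^{-1/2}\delta .
$$

Define

$$
I=\langle i\eta,\partial_vU\rangle+\tfrac12\langle\eta,\beta\eta\rangle,\qquad Y=X+2I/p' .
$$

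Then $|I|\lesssim\varepsilon^{-1/2}\delta+\delta^2/\varepsilon^2\lesssim\varepsilon^{-1/2}\delta$, which is the first half of (D.11).

Put $f_*=\partial_vU+i\beta\eta=i\beta\psi+Z$. Differentiating $I$ gives

$$
\dot I=\langle i\psi_t,f_*\rangle+O\big(|\dot v|(\|\eta\|_1+\|\eta\|_2^2)\big)=\langle i\psi_t,f_*\rangle+O(\varepsilon^{3/2}\delta).
$$

We evaluate this with (D.8). Since $\langle U,\partial_vU\rangle=0$ and $\langle iU_x,\partial_vU\rangle=-p'/2$,

$$
\langle\psi,f_*\rangle=\langle\xi,Z\rangle=O(\delta),\qquad\langle i\psi_x,f_*\rangle=-\tfrac12p'+O(\delta/\varepsilon).
$$

Also $D[i\beta\eta]=O(\delta^2/\varepsilon)$ by (D.6).

It remains to compute $D[\partial_vU]$. Differentiate $\mathcal K(U+\eta)-K(U)$ in $v$ at fixed $\eta$. The terms containing $c'$ and $\mu'$ cancel, because $\psi$ and $U$ have the same $P$ and $N$. So

$$
2D[\partial_vU]=\Sigma(\eta),\qquad\Sigma(f):=\partial_v\big[Q(f)+\mathcal N(f)+W_0(U+f)\big].
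$$

Explicitly,

$$
\begin{aligned}
\Sigma(f)={}&-c'P(f)+2W_0(U+f,\partial_vU)\\
&+\int\Big[(\partial_v|U|^2-\mu')|f|^2+\big(4\operatorname{Re}(\bar Uf)+2|f|^2\big)\operatorname{Re}(\partial_v\bar U\,f)\Big].
\end{aligned}
$$

In $\Sigma(\kappa\phi+\xi)-\Sigma(\kappa\phi)$, the terms containing $\phi$ or $W_0$ are $O(\varepsilon\delta)$. The coefficient $\partial_v|U|^2-\mu'$ is $O(\varepsilon)$ plus a localized function. By (C.1), the remaining terms are therefore $O(\delta^2/\varepsilon+\varepsilon^{-5/2}\delta^3)$. All of these errors are $O(\delta^2/\varepsilon)$.

On the other hand, the definition of $\mathcal H$ gives

$$
p'V=cp'+\Sigma(\kappa\phi)+2\kappa D_0[\partial_v\phi],
$$

and the last term is $O(\varepsilon^3)$. Hence $2D[\partial_vU]=p'(V-c)+O(\delta^2/\varepsilon)$. Collecting terms,

$$
\dot I=\tfrac12p'(V-\dot X)+O(\delta^2/\varepsilon).
$$

This proves (D.11).

### D.4. The energy estimate

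Let $F=E(\Psi)-\mathcal H(v,X)$. Since $\psi$ and $U$ have the same $P$ and $N$, (C.1) gives

$$
F=\mathcal K(\Phi+\xi)-\mathcal K(\Phi)=2D_0[\xi]+Q(\xi)+O(\varepsilon^{1/4}\|\xi\|^2).
$$

Expanding the identity $(P-qN)(U+\eta)=(P-qN)(U)$ yields

$$
2\langle e_3,\xi\rangle=(P-qN)(\eta)=O(\varepsilon^2+\varepsilon^{3/4}\|\xi\|).
$$

Lemma 3 and (D.3) now imply

$$
C^{-1}\delta^2-C\varepsilon^4\le F\le C\delta^2. \tag{D.12}
$$

Since $E$ is conserved, (D.5) and (D.7) give

$$
\dot F=VW_1(\psi)-\dot X\big(W_1(\Phi)+2\kappa'D_0[\phi]\big).
$$

Insert (D.7) and (D.10), and use $V=c+O(\varepsilon^2)$ and $\dot X=c+O(\delta)$. The result is

$$
\dot F=(V-\dot X)W_1(\Phi)-2c\kappa'\dot J+O(\omega\varepsilon^3\delta).
$$

The first two terms are total derivatives up to small errors. We therefore set

$$
\tilde F=F-(Y-X)W_1(\Phi)+2c\kappa'J .
$$

Then $|\tilde F-F|\lesssim\varepsilon^2\delta$, so $\tilde F$ also satisfies (D.12). By (D.1), (D.7) and $|\dot X|\lesssim\omega$,

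$$
\Big|\frac d{dt}W_1(\Phi)\Big|\lesssim\omega\varepsilon^4,\qquad\Big|\frac d{dt}(c\kappa')\Big|\lesssim\omega\varepsilon^3 .
$$

Together with (D.11), this gives

$$
\Big|\frac{d\tilde F}{dt}\Big|\lesssim\varepsilon^2\delta^2+\omega\varepsilon^3\delta\lesssim\varepsilon\omega\,\delta^2 .
$$

Gronwall's inequality applied to $\tilde F+C\varepsilon^4$ yields $\delta^2\lesssim\varepsilon^4e^{C\varepsilon\omega t}$. This closes the continuity argument and, with (D.11), proves (i).

On a circle, $W_1=0$ and $\mathcal H$ does not depend on $X$. So $v$ and $F$ are constant, and (D.12) gives $\delta\lesssim\varepsilon^2$ for all time. Part (iv) then follows from (D.5) and (D.11).

### D.5. The law of motion

We now know that $F=O(\varepsilon^4)$, so $\mathcal H$ is conserved to that accuracy. Below, $A_0$, $\sigma$ and $\sigma'$ without an argument are evaluated at $v_0$. By (3), $|c|\lesssim\omega$ and $|v-v_0|\lesssim\varepsilon^2/\omega$,

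$$
E_0(U_v)-E_0(U_{v_0})=\int_{v_0}^vcp'\,dv=-2wA_0\big[c(v)^2-c(v_0)^2\big]+O(\varepsilon^3).
$$

Thus (D.4) gives

$$
c(v)^2-c(v_0)^2=\frac{\sigma}{2wA_0}(\kappa^2-\kappa_0^2)+O(\varepsilon^3).
$$

By (D.5) and (D.11),

$$
\dot Y^2=c(v)^2-\frac{v_0\sigma'}{2wA_0}\kappa^2+O(\varepsilon^3),
$$

and the same relation links $V_0$, $c(v_0)$ and $\kappa_0$. Subtracting proves (ii), since $\kappa(Y)^2-\kappa(X)^2=O(\varepsilon^{9/2})$.

Finally, put $\hat V=c(v)+\kappa(Y)^2\sigma'(v)/p'(v)$. Then $\dot Y=\hat V+O(\varepsilon^3)$ and $\hat V(0)=V_0+O(\varepsilon^3)$. Equations (D.4), (D.5) and (D.7) give $p'\dot v=-2\sigma\kappa\kappa'+O(\varepsilon^4)$. Using (3) and $\dot Y=v_0+O(\varepsilon)$, we obtain

$$
\frac{d\hat V}{dt}=\gamma(v_0)\,\kappa(Y)\kappa'(Y)+O(\varepsilon^4).
$$

The function $\kappa\kappa'$ has Lipschitz constant $O(\varepsilon^4)$. Hence $d=|Y-X_{\rm N}|$ satisfies

$$
d(t)\lesssim\varepsilon^{3/2}+\varepsilon^3t+\varepsilon^4t^2+\varepsilon^4\int_0^t(t-t')\,d(t')\,dt' .
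$$

For $t\le T/(\varepsilon\omega)$ we have $\varepsilon^4t^2\le T^2\varepsilon^2/\omega^2\le T^2$. Gronwall's inequality gives $d\lesssim\varepsilon^{3/2}+\varepsilon^2/\omega^2$, which together with (i) proves (iii). $\square$
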